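\documentclass[10pt,oneside]{article}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]
  {\par\medskip\noindent\emph{#1.} }{\hfill$\Box$\par\medskip}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\BXi}{\boldsymbol{\Xi}}
\newcommand{\Bphi}{\boldsymbol{\varphi}}
\newcommand{\Bpsi}{\boldsymbol{\psi}}
\def\Ba{\mathbf{a}}\def\Bb{\mathbf{b}}\def\Be{\mathbf{e}}\def\Bf{\mathbf{f}}
\def\Bg{\mathbf{g}}\def\Bh{\mathbf{h}}\def\Bm{\mathbf{m}}\def\Bn{\mathbf{n}}
\def\Bp{\mathbf{p}}\def\Bq{\mathbf{q}}\def\Br{\mathbf{r}}\def\Bu{\mathbf{u}}
\def\Bv{\mathbf{v}}\def\Bx{\mathbf{x}}\def\By{\mathbf{y}}\def\Bz{\mathbf{z}}
\def\BA{\mathbf{A}}\def\BC{\mathbf{C}}\def\BE{\mathbf{E}}\def\BM{\mathbf{M}}
\def\BO{\mathbf{O}}\def\BQ{\mathbf{Q}}\def\BR{\mathbf{R}}\def\BS{\mathbf{S}}
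\def\BU{\mathbf{U}}\def\BV{\mathbf{V}}\def\BZ{\mathbf{Z}}

\title{A short justification of the meso-scale approximation\\
for an elastic solid with a cloud of voids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Maz'ya, Movchan and Nieves on the
meso-scale approximation of the displacement in a solid with many small
traction-free voids. A single energy estimate is derived, in which the dipole
coefficients are arbitrary. For zero load it shows that the algebraic system for
these coefficients is solvable, and for the actual load it gives the bound for the
remainder. No mean value formulae, singular integral estimates or bounds for
extension operators are required. The constants do not depend on the shapes of the
voids.
\end{abstract}

\section{Introduction}

A meso-scale approximation describes the field in a densely perforated body by a
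combination of solutions to model problems, with coefficients found from a linear
algebraic system. The perforations need not be arranged periodically. Maz'ya and
Movchan \cite{MM} developed this method for the Dirichlet problem for the
Laplacian. Voids with Neumann conditions were treated in \cite{MMN11}, rigid
inclusions in an elastic body in \cite{MMN14}, and transmission problems in
\cite{Nieves}; see also the monograph \cite{book}. Our subject is the main theorem
of Maz'ya, Movchan and Nieves \cite{MMN}, which concerns voids in three-dimensional
elasticity.

Consider a bounded solid $\Omega\subset\R^3$ and voids
$\omega_\ve^{(1)},\dots,\omega_\ve^{(N)}$ of size $\ve$, placed in a cloud
$\omega\subset\Omega$ at points $\BO^{(1)},\dots,\BO^{(N)}$ which are at least $2d$
apart. The displacement $\Bu_N$ in
$\Omega_N=\Omega\setminus\bigcup_j\overline{\omega_\ve^{(j)}}$ is the variational
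solution of
\begin{equation}\label{problem}
L\Bu_N+\Bf=\mathbf 0\ \text{ in }\Omega_N,\qquad
\Bu_N=\mathbf 0\ \text{ on }\partial\Omega,\qquad
T_n\Bu_N=\mathbf 0\ \text{ on each }\partial\omega_\ve^{(j)}.
\end{equation}
Here $L$ and $T_n$ are the Lam\'e and traction operators, and the load $\Bf$ is
supported away from the cloud. The six-component strain vector of a field $\Bv$ is
written as $\BE(\Bv)=\BXi(\nabla)^T\Bv$. The precise assumptions and the matrix
$\BXi$ are given in Section \ref{geometry}.

The approximation is assembled from the following objects, defined in Section
\ref{model}:
\begin{enumerate}
\item the displacement $\Bu$ of the solid without voids;
\item Green's tensor $G$ of $\Omega$ and its regular part $H$;
\item the $3\times6$ matrix $\BQ_\ve^{(k)}$ of dipole fields of the $k$th void;
\item the $6\times6$ dipole matrix $\BM_\ve^{(k)}$ of this void.
\end{enumerate}
For a $3\times3$ kernel $K$ we use the abbreviation
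\[
\CD^{(k)}K(\Bx)=\big(\BXi(\nabla_\Bz)^TK(\Bz,\Bx)\big)^T\Big|_{\Bz=\BO^{(k)}} .
\]
Let $\BM=\mathrm{diag}\{\BM_\ve^{(1)},\dots,\BM_\ve^{(N)}\}$, and let the vector
$\BV\in\R^{6N}$ and the $6N\times6N$ matrix $\BS$ consist of the blocks
\[
\BV^{(j)}=\BE(\Bu)(\BO^{(j)}),\qquad
\BS_{jk}=\BXi(\nabla_\Bx)^T\CD^{(k)}G(\Bx)\Big|_{\Bx=\BO^{(j)}}\quad(j\ne k),
\qquad \BS_{jj}=0 .
\]

The {\bf main result} to be proved is Theorem 1 of \cite{MMN}, in the following
form.

\begin{thm}\label{main}
Suppose that $\ve<c\,d$, where $c>0$ is sufficiently small. Then the system
\begin{equation}\label{system}
(\mathbb I+\BS\BM)\BC=-\BV
\end{equation}
has a unique solution $\BC=((\BC^{(1)})^T,\dots,(\BC^{(N)})^T)^T$, and the
remainder in the representation
\begin{equation}\label{ansatz}
\Bu_N=\Bu+\sum_{k=1}^N\big\{\BQ_\ve^{(k)}-(\CD^{(k)}H)\,\BM_\ve^{(k)}\big\}\BC^{(k)}
+\BR_N
\end{equation}
satisfies
\begin{equation}\label{estimate}
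\int_{\Omega_N}\mathrm{tr}\big(\sigma(\BR_N)e(\BR_N)\big)\,d\Bx\le
\mathrm{Const}\,\big\{\ve^{11}d^{-11}+\ve^5d^{-3}\big\}\,
\|\BE(\Bu)\|^2_{L_2(\Omega)} .
\end{equation}
The constants $c$ and $\mathrm{Const}$ depend only on $\Omega$, the Lam\'e moduli
and a lower bound for the distance from $\mathrm{supp}\,\Bf$ to $\omega$.
\end{thm}

In \cite{MMN} the right-hand side contains $\|\BE(\Bu)\|_{L_\infty(\Omega)}$, and
that version follows since $\Omega$ is bounded. The two-sided bounds assumed there
for the eigenvalues of $\BM_\ve^{(k)}$ are not needed here.

The main obstacle is that the entries of $\BS$ decay like
$|\BO^{(j)}-\BO^{(k)}|^{-3}$, so that summing their absolute values loses a
logarithm of $N$. Earlier proofs exploit cancellation in this kernel. In
\cite{MMN11} and \cite{MMN}, mean value formulae turn the quadratic form of $\BS$
into a double integral. For the related problem of rigid particles in a Stokes flow,
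the logarithm appears in Niethammer and Schubert \cite{NS}. It is removed by
Calder\'on--Zygmund theory in Hillairet and Wu \cite{HW}, G\'erard-Varet and
Hillairet \cite{GVH} and H\"ofer \cite{Hofer}.

We dispense with a separate analysis of this kernel. The remainder is estimated for
an \emph{arbitrary} vector $\BC$, which involves only the summable kernel
$|\BO^{(j)}-\BO^{(k)}|^{-4}$. When $\Bf=\mathbf 0$ the exact solution vanishes, so
the result is an estimate for the approximation itself, and the bound
$\|\BS\BM\|\le1/2$ can be read off from it. A second simplification is Lemma
\ref{void}, which uses Korn's inequality in a spherical shell only. It replaces the
extension estimates of \cite{MMN}, and it also yields everything we need to know
about the dipole fields.

Several ingredients are borrowed. The local comparison fields, the cut-off near
$\partial\Omega$ and the subtraction of rigid displacements all have counterparts in
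\cite{MMN11,MMN}. The representation of a void by a polarisation stress goes back to
Eshelby \cite{Eshelby}. Shape-independent far-field bounds like those of Lemma
\ref{dipole} were obtained for the Stokes system in \cite[Section 2]{HW}. Deducing
the stability of a discrete system from that of the continuous problem is a familiar
principle of numerical analysis, although we have not seen it applied to
(\ref{system}). No result of these papers is used in the proof.

Section \ref{geometry} fixes the notations and proves the auxiliary inequality, and
Section \ref{model} deals with the model fields. The approximation with arbitrary
coefficients is studied in Section \ref{arbitrary}. The result is applied to the
algebraic system in Section \ref{algebraic} and to the remainder in Section
\ref{energy}. Section \ref{conclusions} contains some closing comments.

\section{Geometry, notations and an auxiliary inequality}\label{geometry}

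\subsection{The perforated solid}

Put $B_s^{(j)}=\{\Bx:|\Bx-\BO^{(j)}|<s\}$ and $d_{jk}=|\BO^{(j)}-\BO^{(k)}|$. The
bounded domain $\Omega$ and the voids have smooth boundaries, and $\Omega_N$ is
connected. The voids lie in the open set $\omega\subset\Omega$, at distance at least
$2d$ from $\partial\omega$, and
\[
\BO^{(j)}\in\omega_\ve^{(j)},\qquad \overline{\omega_\ve^{(j)}}\subset B_\ve^{(j)},
\qquad d_{jk}\ge2d\ \ (j\ne k),\qquad \mathrm{dist}(\omega,\partial\Omega)\ge1 .
\]
The second condition is a normalisation, achieved by multiplying $\ve$ by a fixed
factor. The load $\Bf\in L_\infty(\Omega)$ satisfies
$\mathrm{dist}(\mathrm{supp}\,\Bf,\omega)\ge\delta>0$. The Lam\'e moduli obey
$\mu>0$ and $3\lambda+2\mu>0$.

We assume throughout that $\ve\le d/3$. The notation $a\lesssim b$ means
$a\le\mathrm{Const}\;b$ with a constant depending only on $\Omega$, $\lambda$, $\mu$
and $\delta$. Vectors, including those in $\R^{6N}$, carry the Euclidean norm.

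The balls $B_d^{(j)}$ are disjoint and lie in $\omega$. Hence
\begin{equation}\label{count}
N\lesssim d^{-3},\qquad d\lesssim1,\qquad
\sum_{k\ne j}d_{jk}^{-4}\lesssim d^{-3}\int_{|\By|>d}|\By|^{-4}\,d\By\lesssim d^{-4}.
\end{equation}
By the Cauchy inequality, every $\BC\in\R^{6N}$ therefore satisfies
\begin{equation}\label{schur}
\sum_j\Big(\sum_{k\ne j}d_{jk}^{-4}|\BC^{(k)}|\Big)^2
\lesssim d^{-4}\sum_j\sum_{k\ne j}d_{jk}^{-4}|\BC^{(k)}|^2\lesssim d^{-8}|\BC|^2 .
\end{equation}

\subsection{The operators of elasticity}

As in \cite{MMN}, let
\[
\BXi(\Bx)=\begin{pmatrix}
x_1&0&0&x_2/\sqrt2&x_3/\sqrt2&0\\
0&x_2&0&x_1/\sqrt2&0&x_3/\sqrt2\\
0&0&x_3&0&x_1/\sqrt2&x_2/\sqrt2
\end{pmatrix},
\]
and let $\BA=2\mu\mathbb I+\lambda\,\mathbf j\,\mathbf j^T$ with
$\mathbf j=(1,1,1,0,0,0)^T$. The matrix $\BA$ is symmetric and positive definite.
With $e$ and $\sigma$ denoting the strain and stress tensors,
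\[
L\Bv=\BXi(\nabla)\BA\BE(\Bv),\qquad T_n\Bv=\BXi(\Bn)\BA\BE(\Bv),\qquad
\mathrm{tr}(\sigma(\Bv)e(\Bv))=\BA\BE(\Bv)\cdot\BE(\Bv).
\]
For $\Ba\in\R^6$, the linear field $\BXi(\Bx)\Ba$ has the constant strain $\Ba$.

Besides Betti's formula and the basic solvability theory for the Lam\'e system, we
use two classical facts.

\emph{Korn's inequalities} \cite[Chapter I]{OSY}. For $\Bphi\in H^1_0(\Omega)$ one
has $\|\nabla\Bphi\|_{L_2(\Omega)}\le\sqrt2\,\|\BE(\Bphi)\|_{L_2(\Omega)}$. For
$\Bphi\in H^1(\Pi)$, where $\Pi$ is a spherical shell with radii $\ve$ and $2\ve$,
there is a rigid displacement $\Bphi_0$ such that
\begin{equation}\label{korn}
\|\Bphi-\Bphi_0\|_{L_2(\Pi)}\lesssim\ve\,\|\BE(\Bphi)\|_{L_2(\Pi)} .
\end{equation}
The factor $\ve$ comes from dilation of the shell with radii $1$ and $2$.

\emph{Interior estimates} \cite[Chapter 4]{GM}. If $L\Bv=\mathbf 0$ in a ball $B$,
then each derivative of $\Bv$ of positive order at the centre is bounded by a
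multiple of $\|\nabla\Bv\|_{L_2(B)}$. The factor depends only on the order, the
radius, $\lambda$ and $\mu$.

\subsection{An integral over a void}

The right-hand side of the next inequality does not involve the values of $\Bphi$
inside the void. Consequently, whenever a field is continued into a void below, any
$H^1$ continuation will do.

\begin{lem}\label{void}
Let $B=B_{2\ve}^{(j)}$. If $L\Bv=\mathbf 0$ in $B$ and $\Bphi\in H^1(B)$, then
\[
\Big|\int_{\omega_\ve^{(j)}}\BA\BE(\Bv)\cdot\BE(\Bphi)\,d\Bx\Big|\lesssim
\ve^{3/2}\sup_B|\BE(\Bv)|\;\|\BE(\Bphi)\|_{L_2(B\setminus\omega_\ve^{(j)})} .
\]
\end{lem}

\begin{proof}
Take $\Bphi_0$ from (\ref{korn}) for the shell $B\setminus\overline{B_\ve^{(j)}}$,
and put $\chi=\min\{1,\,2-|\Bx-\BO^{(j)}|/\ve\}$. The field
$\tilde\Bphi=\chi(\Bphi-\Bphi_0)$ belongs to $H^1_0(B)$ and has the same strain as
$\Bphi$ in the void. Since $L\Bv=\mathbf 0$, the integral of
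$\BA\BE(\Bv)\cdot\BE(\tilde\Bphi)$ over $B$ vanishes. Thus
\[
\int_{\omega_\ve^{(j)}}\BA\BE(\Bv)\cdot\BE(\Bphi)\,d\Bx
=-\int_{B\setminus\omega_\ve^{(j)}}\BA\BE(\Bv)\cdot
\big\{\chi\,\BE(\Bphi)+\BXi(\nabla\chi)^T(\Bphi-\Bphi_0)\big\}\,d\Bx .
\]
The gradient of $\chi$ is supported in the shell, where its length is $\ve^{-1}$.
The Cauchy inequality and (\ref{korn}) finish the proof.
\end{proof}

\section{Model fields}\label{model}

\begin{enumerate}
\item \emph{The unperturbed displacement.} The field $\Bu\in H^1_0(\Omega)$ solves
$L\Bu+\Bf=\mathbf 0$ in $\Omega$. Since $L\Bu=\mathbf 0$ within distance
$\min\{1,\delta\}$ of $\omega$, the interior estimates and Korn's inequality give
\begin{equation}\label{u}
\sup_\omega\big(|\BE(\Bu)|+|\nabla\BE(\Bu)|\big)\lesssim\mathcal E,\qquad
\text{where }\ \mathcal E=\|\BE(\Bu)\|_{L_2(\Omega)} .
\end{equation}

\item \emph{Green's tensor.} Let $\Gamma(\Bx,\Bz)$ be the Kelvin--Somigliana tensor,
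that is, the decaying fundamental matrix of $-L$. It is symmetric, and it is an even
function of $\Bx-\Bz$, homogeneous of degree $-1$ and smooth for $\Bx\ne\Bz$.
Green's tensor is $G=\Gamma-H$, where $H(\cdot,\Bz)$ solves the homogeneous Lam\'e
system in $\Omega$ and equals $\Gamma(\cdot,\Bz)$ on $\partial\Omega$. One has
$H(\Bz,\Bx)^T=H(\Bx,\Bz)$. The boundary data depend smoothly on $\Bz\in\Omega$, so
$H$ is smooth in $\Omega\times\Omega$. As
$\mathrm{dist}(\omega,\partial\Omega)\ge1$, its derivatives of any fixed order are
$\lesssim1$ on $\omega\times\omega$.

\item \emph{The dipole fields and the dipole matrix.} The matrix $\BQ_\ve^{(k)}$ is
the finite energy solution, vanishing at infinity, of
\begin{equation}\label{Q}
L\BQ_\ve^{(k)}=0\ \text{ in }\R^3\setminus\overline{\omega_\ve^{(k)}},\qquad
T_n\BQ_\ve^{(k)}=\BXi(\Bn)\BA\ \text{ on }\partial\omega_\ve^{(k)} .
\end{equation}
The constant matrix $\BM_\ve^{(k)}$ is determined by the expansion
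\begin{equation}\label{M}
\BQ_\ve^{(k)}(\Bx)=\CD^{(k)}\Gamma(\Bx)\,\BM_\ve^{(k)}+O(|\Bx|^{-3}),\qquad
|\Bx|\to\infty ,
\end{equation}
whose existence is part of the proof of Lemma \ref{dipole}.
\end{enumerate}

Given any $\BC^{(k)}\in\R^6$, we write $\Bm_k=\BM_\ve^{(k)}\BC^{(k)}$ and
\[
\Bq_k=\BQ_\ve^{(k)}\BC^{(k)},\qquad \Bg_k=(\CD^{(k)}G)\Bm_k,\qquad
\Bh_k=(\CD^{(k)}H)\Bm_k,\qquad \Br_k=\Bq_k-(\CD^{(k)}\Gamma)\Bm_k .
\]
Then $L\Bh_k=\mathbf 0$ in $\Omega$, $\Bg_k=\mathbf 0$ on $\partial\Omega$, and
$\Bq_k-\Bh_k=\Bg_k+\Br_k$.

\begin{lem}\label{dipole}
The following estimates hold:
\begin{gather}
\|\BE(\Bq_k)\|_{L_2(\R^3\setminus\omega_\ve^{(k)})}\lesssim\ve^{3/2}|\BC^{(k)}|,
\qquad |\Bm_k|\lesssim\ve^3|\BC^{(k)}|,\label{qm}\\
|\nabla^n\Br_k(\Bx)|\lesssim\frac{\ve^4|\BC^{(k)}|}{|\Bx-\BO^{(k)}|^{3+n}}
\qquad\text{for }n=0,1\text{ and }|\Bx-\BO^{(k)}|\ge3\ve .\label{far}
\end{gather}
\end{lem}

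\begin{proof}
We omit the index $k$, put $B=B_{2\ve}^{(k)}$, and continue $\Bq$ into the void. The
weak form of (\ref{Q}) is
\begin{equation}\label{weak}
\int_{\R^3\setminus\omega_\ve}\BA\BE(\Bq)\cdot\BE(\Bphi)\,d\Bx
=-\int_{\omega_\ve}\BA\BC\cdot\BE(\Bphi)\,d\Bx .
\end{equation}
Taking $\Bphi=\Bq$ and applying Lemma \ref{void} with $\Bv=\BXi(\Bx)\BC$, we obtain
the first estimate in (\ref{qm}).

Introduce the polarisation stress $\Bp=\BA(\BE(\Bq)-\BC)$ and set
\[
\ell(\Bv)=\int_{\omega_\ve}\Bp\cdot\BE(\Bv)\,d\Bz,\qquad
\Bm'=\int_{\omega_\ve}\Bp\,d\Bz .
\]
By (\ref{weak}), $\int_{\R^3}\BA\BE(\Bq)\cdot\BE(\Bphi)\,d\Bx=\ell(\Bphi)$. In other
words, $-L\Bq=\ell$ in $\R^3$ in the sense of distributions. Since $\Bq$ decays, it
is the potential of $\ell$:
\begin{equation}\label{potential}
q_i(\Bx)=\ell\big(\Gamma(\cdot,\Bx)\Be_i\big),\qquad
\Bx\notin\overline{\omega_\ve},\quad i=1,2,3,
\end{equation}
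where $\Be_i$ are the coordinate vectors.

Lemma \ref{void} with $\Bphi=\Bq-\BXi(\Bz)\BC$ and the estimate already proved show
that
\[
|\ell(\Bv)|\lesssim\ve^3|\BC|\sup_B|\BE(\Bv)|\qquad
\text{whenever }L\Bv=\mathbf 0\text{ in }B .
\]
As $\ell(\BXi(\Bz)\Ba)=\Bm'\cdot\Ba$, this gives $|\Bm'|\lesssim\ve^3|\BC|$. Applied
to $\Bv-\BXi(\Bz)\BE(\Bv)(\BO)$, it also gives
\[
|\ell(\Bv)-\Bm'\cdot\BE(\Bv)(\BO)|\lesssim\ve^4|\BC|\sup_B|\nabla\BE(\Bv)| .
\]
For $|\Bx-\BO|\ge3\ve$, take as $\Bv$ the field $\Gamma(\cdot,\Bx)\Be_i$ and then
its first derivatives in $\Bx$. In view of (\ref{potential}), we arrive at
(\ref{far}) with $\Bq-(\CD\Gamma)\Bm'$ in place of $\Br$. This establishes the
expansion (\ref{M}) and identifies $\Bm'$ with $\Bm$.
\end{proof}

\section{The meso-scale approximation with arbitrary coefficients}\label{arbitrary}

In this section $\BC$ is \emph{any} vector in $\R^{6N}$. Define
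\[
\BU=\Bu+\sum_{k=1}^N(\Bq_k-\Bh_k),\qquad \BR=\Bu_N-\BU,\qquad
\BZ=\BV+(\mathbb I+\BS\BM)\BC .
\]
Thus $\BU$ is the approximation in (\ref{ansatz}), and $\BZ$ is the residual of the
system (\ref{system}).

By (\ref{Q}), the field $\Bq_j-\BXi(\Bx-\BO^{(j)})\BC^{(j)}$ is free of traction on
$\partial\omega_\ve^{(j)}$. Subtracting it from $\BU$ leaves
\begin{equation}\label{psi}
\begin{aligned}
\Bpsi_j&=\BU-\Bq_j+\BXi(\Bx-\BO^{(j)})\BC^{(j)}\\
&=\Bu+\BXi(\Bx-\BO^{(j)})\BC^{(j)}-\Bh_j+\sum_{k\ne j}(\Bg_k+\Br_k).
\end{aligned}
\end{equation}
The last expression is defined, and satisfies $L\Bpsi_j=\mathbf 0$, in the whole
ball $B_d^{(j)}$. We first show that its strain is close to the constant $\BZ^{(j)}$.

\begin{lem}\label{local}
For $2\ve\le s\le d$,
\[
\Big(\sum_{j=1}^N\sup_{B_s^{(j)}}|\BE(\Bpsi_j)-\BZ^{(j)}|^2\Big)^{1/2}
\lesssim s\,d^{-3/2}\mathcal E+\ve^3(s\,d^{-4}+1)|\BC| .
\]
\end{lem}

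\begin{proof}
The definitions of $\BV$ and $\BS$ mean that $\BZ^{(j)}$ is the value at $\BO^{(j)}$
of the strain of $\Bu+\BXi(\Bx-\BO^{(j)})\BC^{(j)}+\sum_{k\ne j}\Bg_k$. For
$\Bx\in B_s^{(j)}$ and $k\ne j$ we have $|\Bx-\BO^{(k)}|\ge d_{jk}/2\ge3\ve$. Lemma
\ref{dipole}, the bounds for $H$ and the inequality $d_{jk}\lesssim1$ imply that, in
$B_s^{(j)}$,
\[
|\nabla\BE(\Bg_k)|\lesssim\ve^3d_{jk}^{-4}|\BC^{(k)}|,\qquad
|\BE(\Br_k)|\lesssim\ve^4d_{jk}^{-4}|\BC^{(k)}|,\qquad
|\BE(\Bh_j)|\lesssim\ve^3|\BC^{(j)}| .
\]
Together with (\ref{u}), these yield
\[
\sup_{B_s^{(j)}}|\BE(\Bpsi_j)-\BZ^{(j)}|\lesssim
s\,\mathcal E+s\,\ve^3\sum_{k\ne j}d_{jk}^{-4}|\BC^{(k)}|+\ve^3|\BC^{(j)}| .
\]
Now square, sum over $j$, and use (\ref{count}) and (\ref{schur}).
\end{proof}

\begin{lem}\label{apriori}
For every $\BC\in\R^{6N}$,
\[
\|\BE(\BR)\|_{L_2(\Omega_N)}\lesssim
\ve^{3/2}\Big\{|\BZ|+\ve\,d^{-3/2}\mathcal E+(\ve^4d^{-4}+\ve)|\BC|\Big\}.
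\]
\end{lem}

\begin{proof}
The field $\BR$ satisfies
\[
L\BR=\mathbf 0\ \text{ in }\Omega_N,\qquad
T_n\BR=-T_n\Bpsi_j\ \text{ on }\partial\omega_\ve^{(j)},\qquad
\BR=-\sum_k\Br_k\ \text{ on }\partial\Omega .
\]
Put $\eta=\max\{0,\,1-2\,\mathrm{dist}(\Bx,\partial\Omega)\}$ and
$\Bb=\eta\sum_k\Br_k$. Then $\BR+\Bb=\mathbf 0$ on $\partial\Omega$, and
$\Bb=\mathbf 0$ in $\omega$. On the support of $\eta$ we have
$|\Bx-\BO^{(k)}|\ge\max\{1/2,2d\}$, so (\ref{far}) and (\ref{count}) give
\[
\|\BE(\Bb)\|_{L_2(\Omega)}\lesssim\ve^4\sum_k|\BC^{(k)}|
\lesssim\ve^4d^{-3/2}|\BC|\le\ve^{5/2}|\BC| .
\]
Continue $\BR$ into the voids. Betti's formula, first in $\Omega_N$ and then in each
void, leads to
\[
\int_{\Omega_N}\BA\BE(\BR)\cdot\BE(\BR+\Bb)\,d\Bx
=\sum_{j=1}^N\int_{\omega_\ve^{(j)}}\BA\BE(\Bpsi_j)\cdot\BE(\BR)\,d\Bx .
\]
We apply Lemma \ref{void} to each term on the right. Since the balls
$B_{2\ve}^{(j)}$ are disjoint, the Cauchy inequality and division by
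$\|\BE(\BR)\|_{L_2(\Omega_N)}$ give
\[
\|\BE(\BR)\|_{L_2(\Omega_N)}\lesssim\ve^{5/2}|\BC|
+\ve^{3/2}\Big(\sum_{j=1}^N\sup_{B_{2\ve}^{(j)}}|\BE(\Bpsi_j)|^2\Big)^{1/2}.
\]
It remains to use Lemma \ref{local} with $s=2\ve$, noting that $\ve^3\lesssim\ve$.
\end{proof}

\section{Solvability of the algebraic system}\label{algebraic}

\begin{lem}\label{solvable}
If $\ve<c\,d$ with $c$ small enough, then $|\BS\BM\BC|\le\frac12|\BC|$ for all
$\BC\in\R^{6N}$. Hence $(\ref{system})$ has a unique solution, and this solution
satisfies $|\BC|\le2|\BV|$.
\end{lem}

\begin{proof}
The matrices $\BS$ and $\BM$ do not depend on the load, so we may use the results of
Section \ref{arbitrary} with $\Bf=\mathbf 0$. In this case $\Bu$, $\Bu_N$, $\BV$ and
$\mathcal E$ vanish, $\BU=-\BR$, and $\BZ=\BC+\BS\BM\BC$. Taking the strain in the
first line of (\ref{psi}), we find that
\[
(\BS\BM\BC)^{(j)}=\BZ^{(j)}-\BC^{(j)}
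=\big\{\BZ^{(j)}-\BE(\Bpsi_j)\big\}-\BE(\Bq_j)-\BE(\BR)
\qquad\text{in }B_d^{(j)}\setminus\overline{\omega_\ve^{(j)}} .
\]
These sets are disjoint and have volumes comparable to $d^3$, and the left-hand side
is constant on each of them. Take the $L_2$ norm over their union. The three terms
on the right are bounded, respectively, by Lemma \ref{local} with $s=d$, by
(\ref{qm}) and by Lemma \ref{apriori}. Using $\ve\le d\lesssim1$, we obtain
\[
d^{3/2}|\BS\BM\BC|\lesssim d^{3/2}\ve^3d^{-3}|\BC|+\ve^{3/2}|\BC|
+\ve^{3/2}\big(|\BZ|+|\BC|\big).
\]
Since $|\BZ|\le|\BC|+|\BS\BM\BC|$, it follows that
\[
|\BS\BM\BC|\le\mathrm{Const}\,(\ve/d)^{3/2}\big(|\BC|+|\BS\BM\BC|\big).
\]
Choose $c\le1/3$ so that $\mathrm{Const}\;c^{3/2}\le1/3$. Then
$|\BS\BM\BC|\le\frac12|\BC|$, and $\mathbb I+\BS\BM$ has an inverse of norm at most
$2$.
\end{proof}

\section{Energy estimate for the remainder}\label{energy}

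\begin{proof}[Proof of Theorem \ref{main}]
We return to the given load $\Bf$. By Lemma \ref{solvable}, the system
(\ref{system}) has a unique solution $\BC$. By (\ref{u}) and (\ref{count}),
\[
|\BC|\le2|\BV|\lesssim d^{-3/2}\mathcal E .
\]
For this vector $\BZ=\mathbf 0$ and $\BR=\BR_N$, so Lemma \ref{apriori} gives
\[
\|\BE(\BR_N)\|_{L_2(\Omega_N)}\lesssim
\ve^{3/2}d^{-3/2}\big(\ve^4d^{-4}+\ve\big)\,\mathcal E .
\]
Squaring this inequality, we obtain (\ref{estimate}).
\end{proof}

\section{Concluding remarks}\label{conclusions}

Both assertions of Theorem \ref{main} have been derived from Lemma \ref{apriori}.
The cancellation in the dipole kernel is supplied by the energy identity in
$\Omega_N$, which is needed for the remainder in any case. This route gives
$\|\BS\BM\|\lesssim(\ve/d)^{3/2}$, whereas a direct analysis of the kernel aims at
the exponent $3$. The weaker exponent costs nothing in (\ref{estimate}), because
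only the boundedness of $(\mathbb I+\BS\BM)^{-1}$ enters there.

The smoothness of the voids was used only qualitatively. The estimate is therefore
uniform over families of voids which flatten into cracks or develop thin necks.
Isotropy played no part either. The same proof applies to any constant symmetric
positive definite matrix $\BA$, with $\Gamma$ the corresponding fundamental matrix.

\begin{thebibliography}{99}

\bibitem{Eshelby} J.D. Eshelby, ``The determination of the elastic field of an
ellipsoidal inclusion, and related problems,'' \emph{Proc. Roy. Soc. London Ser. A}
\textbf{241}, 376--396 (1957).

\bibitem{GVH} D. G\'erard-Varet and M. Hillairet, ``Analysis of the viscosity of
dilute suspensions beyond Einstein's formula,'' arXiv:1905.08208.

\bibitem{GM} M. Giaquinta and L. Martinazzi, \emph{An Introduction to the Regularity
Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs}, 2nd ed., Edizioni
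della Normale, Pisa (2012).

\bibitem{HW} M. Hillairet and D. Wu, ``Effective viscosity of a polydispersed
suspension,'' arXiv:1905.12306.

\bibitem{Hofer} R.M. H\"ofer, ``Convergence of the method of reflections for
particle suspensions in Stokes flows,'' arXiv:1912.04388.

\bibitem{MM} V. Maz'ya and A. Movchan, ``Asymptotic treatment of perforated domains
without homogenization,'' \emph{Math. Nachr.} \textbf{283}, 104--125 (2010).

\bibitem{MMN11} V. Maz'ya, A. Movchan and M. Nieves, ``Mesoscale asymptotic
approximations to solutions of mixed boundary value problems in perforated
domains,'' \emph{Multiscale Model. Simul.} \textbf{9}, 424--448 (2011).

\bibitem{book} V. Maz'ya, A. Movchan and M. Nieves, \emph{Green's Kernels and
Meso-Scale Approximations in Perforated Domains}, Lecture Notes in Mathematics
\textbf{2077}, Springer (2013).

\bibitem{MMN14} V. Maz'ya, A. Movchan and M. Nieves, ``Mesoscale approximations for
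solutions of the Dirichlet problem in a perforated elastic body,''
\emph{J. Math. Sci.} \textbf{202}, 215--244 (2014).

\bibitem{MMN} V.G. Maz'ya, A.B. Movchan and M.J. Nieves, ``Mesoscale models and
approximate solutions for solids containing clouds of voids,'' \emph{Multiscale
Model. Simul.} \textbf{14}, 138--172 (2016). References in the text are to the
version arXiv:1501.07524.

\bibitem{NS} B. Niethammer and R. Schubert, ``A local version of Einstein's formula
for the effective viscosity of suspensions,'' arXiv:1903.08554.

\bibitem{Nieves} M.J. Nieves, ``Asymptotic analysis of solutions to transmission
problems in solids with many inclusions,'' \emph{SIAM J. Appl. Math.} \textbf{77},
1417--1443 (2017).

\bibitem{OSY} O.A. Oleinik, A.S. Shamaev and G.A. Yosifian, \emph{Mathematical
Problems in Elasticity and Homogenization}, North-Holland, Amsterdam (1992).

\end{thebibliography}
\end{document}
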